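\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact Traveling Breathers in Klein--Gordon and Fermi--Pasta--Ulam--Tsingou Chains via Steep Steps in the Force Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localized oscillations that move along a nonlinear chain appear in many simulations. They resonate with the linear waves of the chain, and the known existence theorems give solutions whose small tails do not decay. Whether the tails can vanish in a Klein--Gordon or Fermi--Pasta--Ulam--Tsingou chain is a long-standing question. We show that they can. Starting from any smooth force law without a quadratic term and with a focusing cubic term, we add finitely many steep steps and obtain an exact, exponentially localized traveling breather. The correction is smaller than any prescribed power of the amplitude. Each step acts only on short intervals around the highest crests of the wave, where its effect can be computed explicitly, and the heights of the steps cancel all the radiation. We deduce that there are polynomial potentials with any finite number of exact traveling breathers, and smooth potentials whose breather velocities are dense in the whole range of group velocities. Both kinds are found arbitrarily close to the $\beta$-FPUT and discrete sine-Gordon potentials.
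\end{abstract}

\section{Introduction}\label{sec_intro}

A nonlinear lattice can hold energy in a localized, time-periodic oscillation, called a discrete breather. Standing breathers exist in large classes of lattices \cite{MA,J} and have been observed in many physical systems \cite{FG}. Simulations show that breathers can also move and carry energy over long distances. Whether this motion can continue forever without loss has been asked since the 1990s \cite{AC,FK,FG}.

The two standard models are the Klein--Gordon (KG) chain
\begin{equation}\label{KG}
 \ddot u_n+f(u_n)=\gamma\,(u_{n+1}-2u_n+u_{n-1}),\qquad \gamma>0,
\end{equation}
and the Fermi--Pasta--Ulam--Tsingou (FPUT) chain, written for the strains,
\begin{equation}\label{FPUT}
 \ddot u_n=f(u_{n+1})-2f(u_n)+f(u_{n-1}).
\end{equation}
Here $n\in\Z$, and the force $f$ is the derivative of the potential. By a \emph{traveling breather} with step $p\ge2$ and velocity $c\ne0$ we mean a real solution that is not a function of $n-ct$ alone and satisfies
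\begin{equation}\label{def}
 u_{n+p}(t+p/c)=u_n(t),\qquad |u_n(t)|+|\dot u_n(t)|\le Ce^{-\delta|n-ct|}
\end{equation}
for some $C,\delta>0$. The first condition is the usual definition of exact motion \cite{AC,JS,IJ}. The difficulty lies in the second. Some linear waves also satisfy the first condition, and a moving breather is expected to excite them. Center manifold theory gives solutions with exponentially small, nondecaying tails \cite{IK,JS,IJ}. Such solutions have infinite energy. To our knowledge, no solution satisfying both conditions has been proved to exist in (\ref{KG}) or (\ref{FPUT}) for any smooth $f$ with $f(0)=0$ and $f'(0)>0$. This paper constructs such solutions.

We first reduce the problem to a difference-differential equation. Let
\[
 \F=\{f\in C^\infty(\R)\mid f(0)=0,\ f'(0)=1,\ f''(0)=0\},\qquad N(u)=f(u)-u,\qquad \mu=f'''(0)/6.
\]
We treat both chains at once by setting
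\[
 \omega(\kappa)=\sqrt{1+4\gamma\sin^2(\kappa/2)},\quad b=1\quad\text{(KG)},\qquad
 \omega(\kappa)=2|\sin(\kappa/2)|,\quad b=\omega^2\quad\text{(FPUT)}.
\]
The first condition in (\ref{def}) means that $u_n(t)=U(n-ct,n)$ for a function $U(\xi,j)$ on $\R\times\Z_p$, where $\Z_p=\Z/p\Z$. Put
\[
 \hat U(\eta,q)=\sum_{j\in\Z_p}\int_\R U(\xi,j)e^{-\ii(\eta\xi+qj)}\,d\xi,\qquad q\in\tfrac{2\pi}{p}\Z\pmod{2\pi}.
\]
The shift $n\to n+1$ acts on $\hat U$ as multiplication by $e^{\ii(\eta+q)}$. Hence both chains become
\begin{equation}\label{profile}
 \bigl(c^2\eta^2-\omega(\eta+q)^2\bigr)\hat U=b(\eta+q)\,\widehat{N(U)}.
\end{equation}
The real zeros of the factor on the left describe the resonant linear waves.

We look for a wave packet with carrier wavenumber $k\in(0,\pi)$, and we write
\[
 c_0=\omega'(k),\qquad K=\omega(k)/c_0,\qquad q_0=k-K.
\]
We call $k$ \emph{admissible} if the following conditions hold.
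\begin{itemize}
 \item[(A$_1$)] $\mu\,\omega''(k)<0$.
 \item[(A$_2$)] $q_0$ has finite order $p\ge2$ in $\R/2\pi\Z$.
 \item[(A$_3$)] If $k'\in(0,\pi)$, $k'\neq k$ and $\omega'(k')=c_0$, then $k'-\omega(k')/c_0\notin\frac{2\pi}{p}\Z$.
 \item[(A$_4$)] $mk\notin2\pi\Z$ for all integers $1\le m\le2\omega(\pi)/\omega(k)$.
\end{itemize}
Condition (A$_1$) is the usual focusing condition. It holds on an interval of $k$ if $\mu\ne0$ for KG, or if $\mu>0$ for FPUT. In these cases we call $f$ \emph{focusing}. Examples are $f=\sin u$ for KG and $f=u+u^3$ for FPUT. The admissible $k$ are dense in this interval (Lemma~\ref{lem_dense}). For admissible $k$ and small $\e>0$, we set
\begin{equation}\label{param}
 \sigma=-\frac{b(k)}{\omega(k)\omega''(k)},\qquad
 \alpha=\sqrt{\frac{8}{3\sigma\mu}},\qquad
 c=c_0-\frac{\omega''(k)}{2K}\,\e^2 .
\end{equation}
Let $H$ be the unit step function. We fix a smooth function $\chi:\R\to[0,1]$ that agrees with $H$ outside $(-1,1)$.

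We first state the existence of a single breather.

\begin{theorem}\label{thm1}
Let $f\in\F$, let $k$ be admissible, and let $M$ be a positive integer. There is $C>0$ such that, for every sufficiently small $\e>0$, there is a linear combination $g$ of at most $C$ steps $\chi(\beta(u-\ell))$ with the following properties. It vanishes for $u\le\alpha\e/2$, it satisfies $\|g\|_{C^M(\R)}\le\e^M$, and the chain with force $f+g$ has a traveling breather with step $p$ and velocity $c$. Moreover, for all $n$ and $t$,
\begin{equation}\label{shape}
 \bigl|u_n(t)-\alpha\e\sech(\e(n-ct))\cos(kn-cKt)\bigr|\le C\e^2e^{-\e|n-ct|/2}.
\end{equation}
\end{theorem}

Next, we state that the steps can be replaced by polynomials, and that several breathers can be accommodated at once.

\begin{theorem}\label{thm2}
Let $f\in\F$, and let $k_1,\dots,k_m$ be admissible. For any $M,R\ge1$ and $\delta>0$, there is a polynomial $f_*\in\F$ with $\|f_*-f\|_{C^M([-R,R])}<\delta$ whose chain has $m$ distinct traveling breathers, with velocities $c_i$ satisfying $|c_i-\omega'(k_i)|<\delta$.
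\end{theorem}

Finally, we state that one smooth chain can carry breathers with a dense set of velocities. Let $v_*=\sup_{0<\kappa<\pi}\omega'(\kappa)$.

\begin{theorem}\label{thm3}
Let $f\in\F$ be focusing. For any $M\ge1$ and $\delta>0$, there is $f_*\in\F$ with $\|f_*-f\|_{C^M(\R)}<\delta$ such that every point of $[-v_*,v_*]$ is a limit of velocities of traveling breathers of the chain with force $f_*$.
\end{theorem}

\begin{remark}
These solutions have finite energy. This is clear for KG. For FPUT and $c>0$, the particle velocities are $\int_{-\infty}^t(f(u_n)-f(u_{n-1}))\,dt'$. By (\ref{FPUT}) and (\ref{def}), $\int_\R f(u_n)\,dt$ is affine and periodic in $n$, hence constant. The particle velocities therefore decay exponentially on both sides of the breather.
\end{remark}

Exact moving solutions are known in related settings. The integrable Ablowitz--Ladik lattice has them \cite{AL}, and radiationless waves have been computed in saturable discrete Schr\"odinger equations \cite{MCKC}. Those models have a phase symmetry, which (\ref{KG}) and (\ref{FPUT}) lack. Flach, Zolotaryuk and Kladko \cite{FZK} obtained exact kinks and pulses by reading off the force from a prescribed profile. This requires the profile to be monotone, or to have two symmetric monotone flanks, whereas a breather passes through the same values many times. Traveling breathers of real chains have been computed in \cite{AC,ADK,DCKV}. They have tails in general, although \cite{ADK} reports special cases where the tails seem to vanish. For continuum oscillons, the suppression of radiation by tuning the potential was explored numerically in \cite{CG}.

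Our method comes from the construction of stop-and-go traffic waves by Ikeda and Miyaji \cite{IM}. They use the fact that a step nonlinearity turns a difference-differential equation into a linear equation, whose forcing depends only on where the profile crosses one level. They pass to a steep smooth function by a contraction argument, and they meet the matching conditions with free parameters. We apply this idea with the steps as unknowns. The matching conditions express the absence of radiation, and the free parameters are the heights of the steps. Explicit lattice waves for piecewise linear forces go back to \cite{AtC}. Solvability conditions at real zeros of the symbol are central to Beale's method \cite{B,FW}, where they determine the amplitude of the tail. The multiple-scale expansion that we use is classical (see \cite{GM}). The new ingredient is the placement of the steps just below the highest crests, which gives independent control of all the resonances (Lemmas~\ref{lem_crest} and \ref{lem_control}).

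In Section~\ref{sec_approx}, we locate the resonances and construct an approximate solution of arbitrary order. In Section~\ref{sec_exact}, we compute the effect of the steps, invert the linearized equation, and prove Theorem~\ref{thm1} by the contraction mapping theorem. Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{sec_coexist}.

\section{Approximate solution}\label{sec_approx}

We begin by showing that the assumptions can be met.

\begin{lemma}\label{lem_dense}
The admissible $k$ are dense in $\{k\in(0,\pi)\mid\mu\omega''(k)<0\}$. If $f$ is focusing, $\omega'$ maps this set onto $(0,v_*)$.
\end{lemma}

\begin{proof}
We have $dq_0/dk=\omega\omega''/c_0^2\ne0$, so $q_0$ is a local coordinate. Condition (A$_4$) excludes only a locally finite set. It suffices to find an admissible point in any small compact interval that avoids this set and on which $q_0\notin2\pi\Z$. For FPUT, $\omega'=\cos(k/2)$ decreases from $1$ to $0$. Then (A$_3$) is vacuous and the lemma follows.

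For KG, $\omega^3\omega''=\gamma\{(1+2\gamma)\cos k-\gamma\cos^2k-\gamma\}$ changes sign exactly once in $(0,\pi)$. Thus $\omega'$ increases from $0$ to $v_*$ and then decreases to $0$. The point $k'$ in (A$_3$) is unique, and it is a smooth decreasing function of $k$. For $\tilde q=k'-\omega(k')/c_0$ we compute
\[
 \frac{d\tilde q}{dq_0}=\frac{\omega(k')}{\omega(k)},
\]
which is strictly monotone. Let $p$ be a large prime, and take three consecutive values $q_0\in\frac{2\pi}{p}\Z$ in the interval. The second difference of $\tilde q$ at these points is nonzero and $O(p^{-2})$, so it is not in $\frac{2\pi}p\Z$. Hence one of the three points satisfies (A$_3$).
\end{proof}

From now until the end of Section~\ref{sec_exact}, $k$ is a fixed admissible wavenumber, $c$ is given by (\ref{param}), and $\e$ is sufficiently small. Constants $C$ are independent of $\e$. We write (\ref{profile}) as
\begin{equation}\label{DB}
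 D\hat U=B\,\widehat{N(U)},\qquad
 D=\frac{c^2\eta^2-\omega(\eta+q)^2}{w},\qquad B=\frac{b(\eta+q)}{w},
\end{equation}
where $w=\eta^2$ for FPUT at $q=0$, and $w=1$ otherwise. Both $D$ and $B$ are entire in $\eta$ and invariant under $(\eta,q)\to(-\eta,-q)$. We put $\M=B/D$, and we write $D_0$ for $D$ at $c=c_0$.

The function $D_0$ has finitely many real zeros. None has $\eta=0$, since $c_0<1$ in the FPUT case, and $B$ does not vanish at any of them. We list those with $\eta>0$ as
\[
 (\eta_0,q_0)=(K,q_0),\quad(\eta_1,q_1),\ \dots,\ (\eta_d,q_d).
\]
With $k_\nu=\eta_\nu+q_\nu$, we have $c_0\eta_\nu=\omega(k_\nu)$. In particular, $k_\nu$ modulo $2\pi$ determines $\nu$.

\begin{lemma}\label{lem_symbol}
\begin{itemize}
 \item[(i)] $D_0(mK,mq_0)\ne0$ for all integers $m\ne\pm1$.
 \item[(ii)] The zeros of $D$ in $|\mathrm{Im}\,\eta|\le\e/2$ are $\pm(z_\nu,q_\nu)$, $1\le\nu\le d$. They are real and simple, and $z_\nu\to\eta_\nu$ as $\e\to0$.
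 \item[(iii)] On the lines $|\mathrm{Im}\,\eta|=\e/2$, for $\lambda$ in a fixed neighborhood of $0$,
 \[
  \M(K+\lambda,q_0)=\frac{\sigma}{\e^2+\lambda^2}+O(|\lambda|^{-1}),\qquad
  \M(z_\nu+\lambda,q_\nu)=O(|\lambda|^{-1})\quad(1\le\nu\le d).
 \]
 Outside these neighborhoods and their mirror images, $|\M|\le C(1+|\eta|)^{-2}$. Everywhere on the lines, $|1/D|+(1+|\eta|)^2|\M|\le C\e^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|m|\ge2$ we have $\omega(mk)<|m|\omega(k)=c_0|m|K$, because $|\sin(mk/2)|<|m|\sin(k/2)$. The case $m=0$ was noted above. This proves (i).

The zero $(\eta_\nu,q_\nu)$ is multiple only if $\omega'(k_\nu)=c_0$, which (A$_3$) excludes for $\nu\ge1$. A simple real zero remains simple and real when $c$ changes slightly. Near the carrier, (\ref{param}) gives
\begin{equation}\label{Dexp}
 D(K+\lambda,q_0)=-\omega(k)\omega''(k)(\e^2+\lambda^2)+O\bigl((\e+|\lambda|)^3\bigr).
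\end{equation}
For $|\mathrm{Im}\,\lambda|\le\e/2$ we have $|\e^2+\lambda^2|\ge(\e^2+|\lambda|^2)/2$. So $D$ has no zero in the strip near the carrier, and the first formula in (iii) holds. The remaining claims follow from compactness and the behavior of $D$ and $B$ as $|\eta|\to\infty$.
\end{proof}

For $r\in\Z$, let $X^r$ be the space of real distributions on $\R\times\Z_p$ with
\[
 U(-\xi,-j)=U(\xi,j),\qquad \|U\|_r\equiv\|\cosh(\e\xi/2)\,U\|_{H^r}<\infty .
\]
By the Paley--Wiener theorem, $\hat U$ is holomorphic in $|\mathrm{Im}\,\eta|<\e/2$. The norm $\|U\|_r$ is equivalent, uniformly in $\e$, to the $L^2$ norm of $(1+|\eta|)^r\hat U$ on the two boundary lines. The transform is real for real $\eta$, and $\hat U(-\eta,-q)=\hat U(\eta,q)$. We define $\Lambda=(\Lambda_1,\dots,\Lambda_d):X^r\to\R^d$ by $\Lambda_\nu F=\hat F(z_\nu,q_\nu)$. Since $e^{\ii z_\nu\xi}/\cosh(\e\xi/2)$ has norm $O(\e^{-1/2})$ in every Sobolev space,
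\begin{equation}\label{Lambda}
 |\Lambda F|\le C\e^{-1/2}\|F\|_r .
\end{equation}
The equation $\Lambda N(U)=0$ is the condition that no radiation is emitted.

Let $\theta=K\xi+q_0j$ and $x=\e\xi$. On the lattice, $\theta=kn-cKt$. Let $\mathcal S$ be the class of smooth functions $A:\R\to\mathbb C$ with $A(-x)=\overline{A(x)}$, all of whose derivatives, including $A$ itself, are $O(e^{-3|x|/4})$. Define
\[
 \mathcal L A=A-A''-2\sech^2x\,(2A+\bar A).
\]
This operator acts on the even function $\mathrm{Re}\,A$ as $1-\partial^2-6\sech^2x$, whose $L^2$ kernel is spanned by the odd function $(\sech x)'$. It acts on the odd function $\mathrm{Im}\,A$ as $1-\partial^2-2\sech^2x$, whose $L^2$ kernel is spanned by the even function $\sech x$. Hence $\mathcal L$ is injective on decaying functions with this symmetry. By variation of constants, it is a bijection of $\mathcal S$.

\begin{lemma}\label{lem_approx}
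For every $L\ge2$ there are real trigonometric polynomials $U_l(x,\theta)=\sum_mA_{l,m}(x)e^{\ii m\theta}$, $1\le l\le L$, independent of $\e$, with $A_{l,m}\in\mathcal S$ and $U_1=\alpha\sech x\cos\theta$, such that
\[
 \tilde U=\sum_{l=1}^L\e^lU_l(\e\xi,\theta)\quad\text{satisfies}\quad
 \|\rho\|_1\le C\e^L,\qquad\rho\equiv D\tilde U-BN(\tilde U).
\]
\end{lemma}

\begin{proof}
On $A(\e\xi)e^{\ii m\theta}$, the multiplier $D$ acts as $D(mK-\ii\e\partial_x,mq_0)$ applied to $A$, and similarly for $B$. We expand these symbols and $N$ in Taylor series. The coefficients of the expanded symbols are real polynomials in $-\ii\partial_x$, so they preserve $\mathcal S$. Products also preserve $\mathcal S$.

For $m\ne\pm1$, the coefficient of $\e^le^{\ii m\theta}$ in $\rho$ is $D_0(mK,mq_0)A_{l,m}$ plus terms involving only $U_1,\dots,U_{l-1}$. By Lemma~\ref{lem_symbol}(i), there is a unique $A_{l,m}$ for which it vanishes.

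For $m=1$, the expansion of $\rho$ starts at order $\e^3$, by (\ref{Dexp}) and $N(u)=\mu u^3+O(u^4)$. At this order we need
\[
 A_{1,1}-A_{1,1}''=3\sigma\mu|A_{1,1}|^2A_{1,1},
\]
which is solved by $A_{1,1}=\frac\alpha2\sech x$. For $l\ge2$, the equation at order $\e^{l+2}$ has the form $\mathcal LA_{l,1}=h_l$. Here $h_l\in\mathcal S$ depends only on $U_1,\dots,U_{l-1}$ and on the $A_{l,m}$ with $m\neq\pm1$. This determines $A_{l,1}$, and we set $A_{l,-1}=\overline{A_{l,1}}$.

All terms of order at most $\e^L$ now vanish. The derivatives of the symbols grow at most polynomially in $|\mathrm{Im}\,\eta|\le1$, and the Fourier transforms of functions in $\mathcal S$ decay rapidly on the lines with imaginary part $\pm1/2$. Taylor's formula therefore bounds the remainder by $C\e^{L+1}\e^{-1/2}$ in $X^1$.
\end{proof}

\section{Exact solution}\label{sec_exact}

In this section we correct $\tilde U$ to an exact solution. The order $L$ will be fixed at the end. Constants may depend on $L$. We denote by $n_0$ various exponents that depend only on $d$, and in particular not on $L$.

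We first compute the forcing produced by a step. The \emph{crests} of the carrier are the points where $\theta\in2\pi\Z$. By (A$_2$), they are
\[
 \zeta_i=(\xi_i,j_i)=(i\xi_1,ij_1),\quad i\in\Z,\qquad
 \xi_1=\frac{2\pi}{pK},\qquad q_0j_1\equiv-\frac{2\pi}p\pmod{2\pi},
\]
and $j_1$ is invertible modulo $p$. We write $\langle F,\psi\rangle=\sum_j\int F\psi\,d\xi$ and
\[
 E_{ir}(\psi)=\partial_\xi^{2r}\psi(\zeta_i)+\partial_\xi^{2r}\psi(\zeta_{-i}).
\]

\begin{lemma}\label{lem_crest}
Let $\beta=\e^{-4d-5}$. There are $(d+1)^2$ levels $\ell=\alpha\e+O(\e^2)$ with the following property. For each $0\le i,r\le d$, there is a linear combination $G_{ir}$ of the steps $\chi(\beta(u-\ell))$, with coefficients $O(\e^{-2d-1})$, such that $G_{ir}(\tilde U)$ is supported in $|\xi|\le\xi_{d+1}$ and
\begin{equation}\label{crest}
 |\langle G_{ir}(\tilde U),\psi\rangle-E_{ir}(\psi)|\le o(1)\,\|\psi\|_{C^{2d+2}}\qquad(\e\to0).
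\end{equation}
\end{lemma}

\begin{proof}
Let $Y(x,\theta)=\sum_l\e^{l-1}U_l(x,\theta)$. It converges to $\alpha\sech x\cos\theta$ uniformly with all derivatives, and $Y(-x,-\theta)=Y(x,\theta)$. Hence it attains its maximum $h=\alpha+O(\e)$ on $\R\times\R/2\pi\Z$ only at the origin. Near the origin,
\begin{equation}\label{Y}
 Y=h-\frac\alpha2(x^2+\theta^2)\bigl(1+O(\e+x^2+\theta^2)\bigr).
\end{equation}
Fix $y_*\in(\xi_d^2,\xi_{d+1}^2)$, and consider the levels $\ell(y)=\e(h-\alpha\e^2y/2)$ for $0<y\le y_*$. By (\ref{Y}), the set $\{\tilde U\ge\ell(y_*)\}$ lies within $O(\e)$ of the crests $\zeta_i$ with $|i|\le d$.

Near such a crest,
\[
 \tilde U(\xi_i+t,j_i)/\e=Y(\e(\xi_i+t),Kt)\longrightarrow\alpha\cos Kt\quad\text{in }C^\infty_{\rm loc}.
\]
By (\ref{Y}), the local maximum of this function is $h-\alpha\e^2y_i/2$ with $y_i=\xi_i^2+o(1)$. By symmetry, $y_{-i}=y_i$. The Morse lemma gives a change of variable $t=T_i(\tau)$ such that
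\begin{equation}\label{morse}
 \tilde U(\xi_i+T_i(\tau),j_i)=\e\Bigl(h-\frac\alpha2(\e^2y_i+\tau^2)\Bigr).
\end{equation}
Moreover, $T_i$ converges in $C^\infty$ near $0$ to the odd function $T(\tau)=(2/K)\arcsin(\tau/2)$. Thus $\tilde U$ exceeds $\ell(y)$ exactly on the intervals $|\tau|<\e(y-y_i)_+^{1/2}$. We put $\psi_i(\tau)=\psi(\xi_i+T_i(\tau),j_i)T_i'(\tau)$ and integrate its Taylor expansion over these intervals. This gives
\begin{equation}\label{step}
 \langle H(\tilde U-\ell(y)),\psi\rangle
 =\sum_{|i|\le d}\sum_{r=0}^d\frac{2\e^{2r+1}\psi_i^{(2r)}(0)}{(2r+1)!}\,(y-y_i)_+^{r+1/2}
 +O\bigl(\e^{2d+3}\|\psi\|_{C^{2d+2}}\bigr).
\end{equation}

The functions $(y-\xi_i^2)_+^{r+1/2}$, $0\le i,r\le d$, are linearly independent on $(0,y_*)$. This is seen by examining $(\xi_0^2,\xi_1^2)$, $(\xi_1^2,\xi_2^2)$, and so on, in turn. Hence we can fix $(d+1)^2$ values of $y$ in $(0,y_*)$ at which their evaluation matrix is invertible. The matrix remains uniformly invertible when $\xi_i^2$ is replaced by $y_i$. For each $(i,r)$, a combination of the equations (\ref{step}) with coefficients $O(\e^{-2r-1})$ therefore yields
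\[
 \psi_i^{(2r)}(0)+\psi_{-i}^{(2r)}(0)+O\bigl(\e^2\|\psi\|_{C^{2d+2}}\bigr).
\]
Since $T$ is odd, this equals $K^{-2r-1}E_{ir}(\psi)$ plus a fixed combination of the $E_{ir'}(\psi)$ with $r'<r$, up to $o(1)\|\psi\|_{C^{2d+2}}$. Induction on $r$ proves (\ref{crest}) with the steps $H(u-\ell)$.

Finally, we replace $H(u-\ell)$ by $\chi(\beta(u-\ell))$. This changes the forcing only on $\{|\tilde U-\ell|\le1/\beta\}$. Since $1/\beta=o(\e^3)$, this set lies in $\{\tilde U\ge\ell(y_*)\}$. By (\ref{morse}), its measure is at most $C(\e\beta)^{-1/2}=C\e^{2d+2}$. The resulting error in (\ref{crest}) is $O(\e)\|\psi\|_{C^0}$.
\end{proof}

Next, we show that the steps control every resonance separately. Let $s=2d+3$ and $z_0=K$.

\begin{lemma}\label{lem_control}
There are linear combinations $g_1,\dots,g_d$ of the steps in Lemma~\ref{lem_crest}, with coefficients $O(\e^{-2d-1})$, such that the functions $\varphi_\nu=g_\nu(\tilde U)$ are supported in $|\xi|\le\xi_{d+1}$ and satisfy
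\[
 \|\varphi_\nu\|_{-s}\le C,\qquad
 \hat\varphi_\nu(z_{\nu'},q_{\nu'})=\delta_{\nu\nu'}\qquad(1\le\nu\le d,\ 0\le\nu'\le d).
\]
\end{lemma}

\begin{proof}
Let $\vartheta_\nu=\eta_\nu\xi_1+q_\nu j_1$. We claim that the $d+1$ points $(\eta_\nu^2,\cos\vartheta_\nu)$ are distinct. Suppose that $\eta_\nu=\eta_{\nu'}$ and $\vartheta_\nu\equiv\pm\vartheta_{\nu'}$ modulo $2\pi$.

With the plus sign, $(q_\nu-q_{\nu'})j_1\equiv0$, so $q_\nu\equiv q_{\nu'}$ and $\nu=\nu'$.

With the minus sign, $2\eta_\nu\xi_1+(q_\nu+q_{\nu'})j_1\equiv0$. It follows that $2\eta_\nu=mK$ for an integer $m\ge1$, and then that $q_\nu+q_{\nu'}\equiv mq_0$. Consequently,
\[
 \omega(k_\nu)=\omega(k_{\nu'})=m\omega(k)/2,\qquad k_\nu+k_{\nu'}\equiv mk.
\]
The first relation gives $m\le2\omega(\pi)/\omega(k)$ and $k_{\nu'}\equiv\pm k_\nu$. The second relation and (A$_4$) exclude $k_{\nu'}\equiv-k_\nu$. Hence $\nu=\nu'$ again, and the claim follows.

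For $\psi=\cos(\eta_\nu\xi+q_\nu j)$ we have $E_{ir}(\psi)=2(-\eta_\nu^2)^r\cos(i\vartheta_\nu)$. As $0\le i,r\le d$ vary, these expressions span all polynomials in $(\eta_\nu^2,\cos\vartheta_\nu)$ of degree at most $d$ in each variable. Such polynomials interpolate arbitrary data at $d+1$ distinct points. By Lemma~\ref{lem_crest}, there are fixed combinations $G_0,\dots,G_d$ of the $G_{ir}$ for which the matrix
\[
 \widehat{G_\nu(\tilde U)}(z_{\nu'},q_{\nu'})=\langle G_\nu(\tilde U),\cos(z_{\nu'}\xi+q_{\nu'}j)\rangle
\]
tends to the identity. Multiplying by the inverse matrix gives the $g_\nu$. The bound in $X^{-s}$ follows from (\ref{crest}) and $H^s\subset C^{2d+2}$.
\end{proof}

For $F\in X^r$, the transform of $F-\sum_\nu(\Lambda_\nu F)\varphi_\nu$ vanishes at all zeros of $D$ in the strip. We can therefore define $\K F\in X^{r+2}$ by
\begin{equation}\label{K}
 \widehat{\K F}=\M\Bigl(\hat F-\sum_{\nu=1}^d(\Lambda_\nu F)\hat\varphi_\nu\Bigr).
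\end{equation}
Note that $\K\varphi_\nu=0$ and $\|\varphi_\nu\|_1\le C\e^{-n_0}$. By Lemma~\ref{lem_symbol} and (\ref{Lambda}),
\begin{equation}\label{Kbound}
 \|\K F\|_{r+2}\le C\e^{-n_0}\|F\|_r\qquad(-s\le r\le1).
\end{equation}
We now study the linearized equation. Let $V$ denote multiplication by $N'(\tilde U)$.

\begin{lemma}\label{lem_linear}
The operator $I-\K V$ is invertible on $X^1$, and its inverse has norm at most $C\e^{-n_0}$.
\end{lemma}

\begin{proof}
We first work in $X^{-s}$, where the $\varphi_\nu$ are bounded. Let $P$ be the multiplier whose symbol is the sum of
\[
 \frac{\sigma\,\delta_{q,q_0}}{(\e^2+\lambda^2)(1+\lambda^2)^s},\qquad\lambda=\eta-K,
\]
and its mirror image under $(\eta,q)\to(-\eta,-q)$. By Lemma~\ref{lem_symbol}(iii), $|\M-P|\le C\e^{-1}$ on the boundary lines.

By Lemma~\ref{lem_control}, $\hat\varphi_\nu$ and its derivative are bounded on compact sets, uniformly in $\e$, and $\hat\varphi_\nu$ vanishes at $\pm(K,q_0)$. Hence $|\M\hat\varphi_\nu|\le C/|\lambda|$ on the boundary lines near each $\pm(z_{\nu'},q_{\nu'})$, $0\le\nu'\le d$, where $|\lambda|\ge\e/2$ is the distance to that point. The $L^2$ norm of $(1+|\eta|)^{-s}\M\hat\varphi_\nu$ on these lines is thus $O(\e^{-1/2})$. Together with (\ref{Lambda}), this shows that $\|\K-P\|\le C\e^{-1}$ on $X^{-s}$.

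In $C^s$ we have $N'(\tilde U)=\e^2V_0+O(\e^3)$, where $V_0=3\mu\alpha^2\sech^2x\cos^2\theta$. Since $\|P\|\le C\e^{-2}$, we obtain
\begin{equation}\label{KV}
 \K V=\e^2PV_0+O(\e)\quad\text{on }X^{-s}.
\end{equation}

Let $Z$ be the real Banach space of functions $A(x)$ with $A(-x)=\overline{A(x)}$ and $\cosh(x/2)A\in H^1(\R)$. We factor $\e^2P=\mathcal J\mathcal A$, where
\[
 \mathcal JA=2\e^{1/2}\,\mathrm{Re}\bigl(A(\e\xi)e^{\ii\theta}\bigr),\qquad
 \mathcal AF=\frac{\sigma}{\e^{1/2}}(1-\partial_x^2)^{-1}(1-\e^2\partial_x^2)^{-s}\,\frac1p\sum_j(Fe^{-\ii\theta})(x/\e,j).
\]
The maps $\mathcal J:Z\to X^{-s}$ and $\mathcal A:X^{-s}\to Z$ are bounded uniformly in $\e$. Using $3\sigma\mu\alpha^2=8$, we find
\[
 \mathcal AV_0\mathcal JA=(1-\partial_x^2)^{-1}(1-\e^2\partial_x^2)^{-s}
 \Bigl\{2\sech^2x\,(2A+\bar A)+\sum_{m\in\{2,-2,-4\}}e^{\ii mKx/\e}A_m\Bigr\},
\]
where each $A_m$ is $\sech^2x$ times a bounded combination of $A$ and $\bar A$. The identity
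\[
 e^{\ii mKx/\e}A_m=\frac{\e}{\ii mK}\Bigl\{(e^{\ii mKx/\e}A_m)'-e^{\ii mKx/\e}A_m'\Bigr\}
\]
shows that the oscillating terms contribute $O(\e)\|A\|_Z$ in $Z$. Also, $(1-\partial_x^2)^{-1}\{(1-\e^2\partial_x^2)^{-s}-1\}$ has norm $O(\e^2)$ on $Z$. Hence
\[
 I-\mathcal AV_0\mathcal J\longrightarrow(1-\partial_x^2)^{-1}\mathcal L
\]
in operator norm on $Z$. The limit is an injective compact perturbation of the identity, so it is invertible. Therefore
\[
 (I-\e^2PV_0)^{-1}=I+\mathcal J(I-\mathcal AV_0\mathcal J)^{-1}\mathcal AV_0
\]
is uniformly bounded on $X^{-s}$. By (\ref{KV}), so is $(I-\K V)^{-1}$.

If $h\in X^1$ and $v=(I-\K V)^{-1}h$, then $v=h+\K Vv$. Applying (\ref{Kbound}) to this identity at most $s+1$ times gives $\|v\|_1\le C\e^{-n_0}\|h\|_1$.
\end{proof}

We turn to the nonlinear problem. Keeping $\K$, $\Lambda$ and $\mathbf g=(g_1,\dots,g_d)$ fixed, we define, for any force $\tilde f$ with $\tilde f(0)=0$,
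\begin{equation}\label{Phi}
 \Phi(U,\tilde f)=(U-\K F,\ \Lambda F)\in X^1\times\R^d,\qquad F=\tilde f(U)-U.
\end{equation}
If $\Phi(U,\tilde f)=0$, the sum in (\ref{K}) vanishes. Then $U\in X^3$ solves (\ref{DB}) for the force $\tilde f$, and $u_n(t)=U(n-ct,n)$ is a classical solution satisfying (\ref{def}). We call such a $U$ \emph{regular} for $\tilde f$ if the derivative of $(U,a)\mapsto\Phi(U,\tilde f+a\cdot\mathbf g)$ at $(U,0)\in X^1\times\R^d$ is invertible.

The norm of $X^1$ controls the supremum norm uniformly in $\e$. Hence $U\mapsto\tilde f(U)$ is of class $C^2$ on $X^1$. On bounded sets, this map and its first two derivatives are bounded by a constant times the $C^4$ norm of $\tilde f$ on a bounded interval.

\begin{lemma}\label{lem_contraction}
There is $n_0$ such that, if $L>4n_0$ and $\e$ is small, there are $U\in X^1$ and $a\in\R^d$ with $\|U-\tilde U\|_1+|a|\le2\e^{L-2n_0}$ for which $U$ is regular for $f+a\cdot\mathbf g$.
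\end{lemma}

\begin{proof}
Let $\Psi(U,a)=\Phi(U,f+a\cdot\mathbf g)$. Since $D(z_\nu,q_\nu)=0$, we have
\[
 B(z_\nu,q_\nu)\,\Lambda_\nu N(\tilde U)=-\Lambda_\nu\rho,
\]
and $B(z_\nu,q_\nu)$ is bounded away from zero. On the boundary lines, the transform of $\tilde U-\K N(\tilde U)$ is
\[
 \hat\rho/D+\sum_\nu(\Lambda_\nu N(\tilde U))\,\M\hat\varphi_\nu .
\]
Lemmas~\ref{lem_symbol} and \ref{lem_approx}, together with (\ref{Lambda}), give $\|\Psi(\tilde U,0)\|\le\e^{L-n_0}$.

Since $\K\varphi_\nu=0$ and $\Lambda_{\nu'}\varphi_\nu=\delta_{\nu\nu'}$, the derivative of $\Psi$ is
\[
 \Psi'(\tilde U,0)(v,a)=(v-\K Vv,\ a+\Lambda Vv).
\]
By Lemma~\ref{lem_linear}, it has an inverse of norm at most $\e^{-n_0}$. By (\ref{Lambda}), (\ref{Kbound}) and $\|g_\nu\|_{C^4}\le C\e^{-2d-1}\beta^4$, we also have $\|\Psi''\|\le\e^{-n_0}$ on the unit ball about $(\tilde U,0)$. We take the same $n_0$ in these three bounds.

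Consider the map
\[
 (U,a)\mapsto(U,a)-\Psi'(\tilde U,0)^{-1}\Psi(U,a)
\]
on the closed ball of radius $2\e^{L-2n_0}$ about $(\tilde U,0)$. It moves the center by at most half the radius, and its Lipschitz constant is at most $2\e^{L-4n_0}\le1/2$. It therefore has a fixed point, which is a zero of $\Psi$. The same bound shows that $\Psi'$ is invertible there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $g=a\cdot\mathbf g$. It vanishes for $u\le\alpha\e/2$, and
\[
 \|g\|_{C^M(\R)}\le C\e^{L-2n_0-(2d+1)-M(4d+5)}.
\]
We fix $L>4n_0$ so large that this exponent exceeds $M$ and $L-2n_0\ge2$. Lemmas~\ref{lem_approx} and \ref{lem_contraction} then give (\ref{shape}). Since $q_0\notin2\pi\Z$, (\ref{shape}) shows that $U(\xi,j)$ is not independent of $j$. Thus the solution is a traveling breather.
\end{proof}

\section{Coexisting solutions}\label{sec_coexist}

The steps used for one breather vanish near $u=0$, so they have no effect on a much smaller breather. This allows us to add breathers one at a time.

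Let $U^1,\dots,U^m$ be traveling breathers with $|U^i|<1$ for the same force $f$. Each has its own parameters $(k_i,\e_i)$, space $X^1$, map $\Phi^i$ and functions $\mathbf g^i$ from Section~\ref{sec_exact}. We call them a \emph{regular family} if each $U^i$ is regular for $f$, and if $\mathbf g^i$ vanishes on a neighborhood of the closure of the range of $U^j$ whenever $j>i$. In that case the system
\begin{equation}\label{joint}
 \Phi^j\Bigl(U^j,\ \tilde f+\sum_{i=1}^ma^i\cdot\mathbf g^i\Bigr)=0,\qquad j=1,\dots,m,
\end{equation}
has a solution with $\tilde f=f$ and $a=0$. Its derivative with respect to the unknowns $(U^j,a^j)$ is block triangular with invertible diagonal blocks. By the implicit function theorem, (\ref{joint}) has a nearby solution whenever $\tilde f$ and the $\mathbf g^i$ are changed slightly in $C^4([-1,1])$ and still vanish at $0$. This solution depends continuously on the change.

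\begin{lemma}\label{lem_add}
Let $f_m\in\F$ carry a regular family $U^1,\dots,U^m$, where $m\ge0$, and let $k_{m+1}$ be admissible. For any $M\ge4$ and $\delta>0$, there is $f_{m+1}\in\F$, equal to $f_m$ near $0$, with $\|f_{m+1}-f_m\|_{C^M(\R)}<\delta$, that carries a regular family of $m+1$ breathers. The first $m$ have the same velocities as before and differ from $U^1,\dots,U^m$ by less than $\delta$ in their respective norms. The velocity of the last is within $\delta$ of $\omega'(k_{m+1})$.
\end{lemma}

\begin{proof}
Let $J$ be an open interval about $0$ on which $\mathbf g^1,\dots,\mathbf g^m$ vanish. We apply Theorem~\ref{thm1} to $f_m$ and $k_{m+1}$ with small $\e$. It gives $\tilde f=f_m+g$ and a breather $U^{m+1}$ whose range is relatively compact in $J$. By Lemma~\ref{lem_contraction}, $U^{m+1}$ is regular for $\tilde f$.

As $\e\to0$, $\tilde f-f_m\to0$ in $C^M(\R)$. We can therefore solve (\ref{joint}) with $a\to0$ and set $f_{m+1}=\tilde f+\sum_{i\le m}a^i\cdot\mathbf g^i$. This force equals $\tilde f$ on $J$, so $U^{m+1}$ remains regular. The first $m$ solutions still form a regular family, because the conditions defining it are open.
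\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Applying Lemma~\ref{lem_add} $m$ times, we obtain a force $f_m$, as close to $f$ as we wish, with a regular family of $m$ breathers of decreasing amplitudes. By the Weierstrass theorem, we can approximate $f_m$ and all components of the $\mathbf g^i$ in $C^{M+4}([-R,R])$ by polynomials with the same Taylor coefficients at $0$ up to degree three. We solve (\ref{joint}) with these polynomials in place of $\tilde f$ and $\mathbf g^i$. The resulting force $f_*$ is a polynomial with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Lemma~\ref{lem_dense}, there is a sequence of admissible $k_m$ such that $\omega'(k_m)$ is dense in $[0,v_*]$. Starting from $f_0=f$, we apply Lemma~\ref{lem_add} repeatedly. Admissibility is preserved because $f_m=f$ near $0$. We choose the tolerances so that the following conditions hold.
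\begin{itemize}
 \item $\|f_{m+1}-f_m\|_{C^{M+m+4}(\R)}<2^{-m-2}\delta$.
 \item The $m$-th velocity satisfies $|c_m-\omega'(k_m)|<1/m$.
 \item The successive changes of $U^i$ have total norm less than half its initial distance from the closed subspace of functions independent of $j$.
\end{itemize}
Then $f_m$ converges with all derivatives to some $f_*\in\F$ with $\|f_*-f\|_{C^M(\R)}<\delta$. Each $U^i$ converges in its space to a function that is not independent of $j$. By continuity, this limit is a zero of $\Phi^i(\cdot,f_*)$, and so it is a traveling breather with velocity $c_i$. The velocities $c_i$ accumulate at every point of $[0,v_*]$. The reflection $n\to-n$ gives the negative velocities.
\end{proof}

\section{Discussion}

We have shown that nearest-neighbor Klein--Gordon and FPUT chains can transport a localized oscillation without any loss, even when the potential is a polynomial. The resonances with linear waves impose $d$ scalar conditions on the force. The radiation of a small wave packet is smaller than every power of its amplitude, whereas the cost of controlling it with steps is a fixed power. This gap allows the conditions to be met by an arbitrarily small correction. In particular, no property of a focusing force that is open in the $C^\infty$ topology of $\F$ can rule out traveling breathers.

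The results have several limits. We do not obtain traveling breathers for the unperturbed forces $u+u^3$ or $\sin u$, where they are not expected in general, and we give no bound on the degree of the polynomials. We do not study stability. The assumption $f''(0)=0$ is used in Lemma~\ref{lem_linear} and in the form of the expansion. Any smooth force with $f(0)=0$ and $f'(0)=1$ can be turned into a focusing element of $\F$ by a $C^1$-small change near $0$. For forces with a quadratic term, such as the Morse or Toda force, we therefore obtain approximation in $C^1$ only. Finally, we have treated the commensurate motion (\ref{def}). When the internal frequency and the frequency of passing lattice sites are incommensurate, there are infinitely many resonances \cite{FK}, and the present argument does not apply.

\end{document}
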